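# The exact strength of Prover–Adversary games for branching programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Delkos characterised the proof systems eLDT and eLNDT, for deterministic and nondeterministic branching programs, by games whose queries are arbitrary Boolean combinations of programs. We show that certain 2-CNFs of programs suffice, and that any fixed number of alternations adds nothing. Our main result determines what happens when Boolean combinations are removed. Measured by rounds, both games become equivalent to Frege. Measured by size, the nondeterministic game becomes equivalent to the *deterministic* system. Thus tree-like eLNDT is polynomially equivalent to dag-like eLDT.

## 1. Introduction

Write P ≤ Q if the proof system Q polynomially simulates P, and P ≡ Q if each simulates the other. Unless stated otherwise, systems are compared on sequents of decision trees, for which validity is coNP-complete.

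### Previous results

Buss, Das and Knop [BDK] introduced the sequent calculi eLDT and eLNDT. Their formulas represent deterministic branching programs (BPs) and nondeterministic ones (NBPs). They proved that Frege ≤ eLDT ≤ eLNDT, and that Frege simulates eLNDT quasipolynomially. They related the tree-like and dag-like systems for decision trees. For branching programs they left this comparison open, since it is unclear how a tree-like proof can even identify two isomorphic programs.

Das and Delkos [DD] proved that eLDT and eLNDT are equivalent to games in the style of Pudlák and Buss [PB]. Proofs of size N give strategies with O(log N) rounds, and strategies give proofs of polynomially related size. They also proved that eLNDT simulates a system for ∃∀-alternating programs.

Their games have two features beyond the programs themselves. Queries are arbitrary Boolean combinations of programs, and there is a built-in *similarity* rule. They note that it is unclear whether Boolean closure can be obtained inside the game in logarithmically many rounds [DD, §3.2]. I know of no later improvement of these results.

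### New results

A game is measured *by size* if a strategy costs its size, and *by rounds* if a d-round strategy costs its size plus 2^d. Variables, single programs and subformulas of permitted queries may always be asked.

The first theorem strengthens the Das–Delkos equivalences in both directions.

**Theorem 1.**

- **(a)** By rounds, eLNDT is equivalent to the game without similarity whose queries are conjunctions of implications u → v between NBPs. By size, single implications suffice.
- **(b)** By rounds, eLDT is equivalent to the game without similarity whose queries are conjunctions of clauses u ∨ v of BPs.
- **(c)** A proof or strategy of size N over Boolean combinations of alternating programs with k blocks can be converted into an eLNDT proof of size N^{O(k)}.

Part (c) is anticipated in the abstract of [DD], but proved there only for ∃∀ programs.

Call a game *atomic* if each query is a single program or variable. Our main result is the following.

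**Theorem 2.** With or without similarity:

- **(a)** By rounds, the deterministic and nondeterministic atomic games are both equivalent to Frege.
- **(b)** By size, the nondeterministic atomic game is equivalent to eLDT.

By size and without similarity, the atomic games are the tree-like systems (Lemma 2.1). We obtain:

**Corollary 3.** Frege ≤ Tree-eLDT ≤ Tree-eLNDT ≡ eLDT. Hence Tree-eLDT simulates eLNDT quasipolynomially, and Tree-eLNDT simulates eLNDT polynomially if and only if eLDT does.

The equivalences of [DD] also cover conclusions that contain programs. For such conclusions we get separations under standard assumptions.

**Theorem 4.** Allow conclusions containing extension variables.

- **(a)** If NL ⊄ L/poly, then Tree-eLNDT does not polynomially simulate eLNDT.
- **(b)** If L ⊄ NC¹/poly, then the atomic games measured by rounds do not polynomially simulate eLDT, even with similarity. The same holds for eLNDT if NL ⊄ NC¹/poly.

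## 2. Preliminaries

### Programs and proofs

A *program* E is a sequence of *nodes* beginning with the sinks 0 and 1. Every other node v has a definition

v ↔ (u p w) or v ↔ u ∨ w,

where u and w are earlier nodes and p is a variable. The *decision* (u p w) means "if p then w else u". The program is *deterministic* if it has no ∨-nodes. Nodes and variables are called *atoms*. The set Ax(E) consists of the definitions and the statements giving the values of the sinks, read as propositional formulas in the atoms.

The calculus eLNDT has the usual identity, cut, structural, constant and ∨ rules, the definitions as extension axioms, and two decision rules:

- from Γ, u ⇒ Δ, p and Γ, p, w ⇒ Δ, infer Γ, (u p w) ⇒ Δ;
- from Γ ⇒ Δ, u, p and Γ, p ⇒ Δ, w, infer Γ ⇒ Δ, (u p w).

The calculus eLDT omits ∨. We name every subformula of a proof by a node, and identify each extension variable with the node of its defining formula. In [DD] a variable p is identified with the node (0 p 1). This changes a game by only O(1) rounds at each leaf.

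### Games

To prove Γ ⇒ Δ, Prover chooses a program E containing its formulas. Initially the members of Γ are answered 1 and those of Δ are answered 0. Prover asks Boolean formulas in the atoms, and Adversary answers with bits. Prover wins when

- a query has received both answers; or
- the answers violate the truth table of a connective; or
- the answers to the atoms of a member of Ax(E) falsify it.

The size of a strategy includes the size of E.

Call sinks and decision nodes *basic*. Let bas(v) be the set of basic nodes reached from v through ∨-nodes only, so bas(v) = {v} for basic v. Define u ≼ v recursively to mean that every a ∈ bas(u) is matched by some b ∈ bas(v). Here b matches a if they are the same sink, or if a = (a₀ p a₁) and b = (b₀ p b₁) with a₀ ≼ b₀ and a₁ ≼ b₁.

This is the simulation relation of [DD]. It is a preorder computable in polynomial time. In a game *with similarity*, Prover also wins if u ≼ v, u is answered 1 and v is answered 0.

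### Facts we use

We read a sequent G of decision trees as a Boolean formula in its variables.

**Fact A** ([DD, Theorems 4.5 and 6.1], with [PB]). A winning strategy for G over E, or a Frege proof of G from Ax(E), can be converted in polynomial time into an eLNDT proof of G. If E is deterministic, the result is an eLDT proof.

**Fact B** (Reckhow [Rec]; see [Kr1, §4.4]). A Frege proof of size N of a formula of depth O(log N) can be converted in polynomial time into one whose lines all have depth O(log N).

"Frege proves" always refers to proofs constructible in time polynomial in the size of the objects involved. We use the standard translation of first-order arguments with induction, over index sets of polynomial size, about relations given by polynomial-size formulas [Kr1]. Counting and the pigeonhole principle are available by [Bus].

**Lemma 2.1.** By size and without similarity, the deterministic and nondeterministic atomic games are equivalent to Tree-eLDT and Tree-eLNDT respectively. A tree-like proof with s lines gives a strategy with O(s) vertices.

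*Proof.* Given a strategy, replace each query by a cut, keeping atoms answered 1 on the left and atoms answered 0 on the right. Each leaf has a constant-length proof followed by structural rules.

Conversely, Prover walks up a tree-like proof, keeping the current sequent falsified by the answers. At a cut she asks the cut formula, at a decision rule the variable, and at ∨-left the first disjunct. The answer selects a premise. She then asks its remaining auxiliary formulas, as she also does at rules with one premise. An answer that fails to falsify the premise loses in O(1) rounds. Each premise is entered from only one vertex. ∎

### Searching and scanning

To *force* an answer means to obtain it or win. The following take logarithmically many tests.

1. In a sequence whose ends differ in some property, find two neighbours that differ in it.
2. In a binary tree whose root has a property, find a vertex that has it while none of its children does. To do so, test a vertex that splits the remaining tree in constant proportions. Keep only its subtree if the test succeeds, and delete that subtree otherwise.
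3. In a balanced conjunction answered 0, find a conjunct answered 0. In one answered 1, force any chosen conjunct to be 1. The dual holds for balanced disjunctions, including those built from ∨-nodes.

To *scan* a list C₁, …, C_m is to win or reach one of two outcomes:

- Prover can force any C_j to be 1; or
- some C_i has been answered 0, and she can force any C_j with j < i to be 1.

There are two implementations. Binary search on the balanced conjunctions C₁ ∧ … ∧ C_j takes O(log m) rounds. Asking C₁, C₂, … until the first 0 uses no conjunctions and has only m + 1 branches.

Consider a strategy whose plays each contain O(1) scans of polynomial-length lists and O(log N) other queries. With conjunctions it takes O(log N) rounds. Without them it still has polynomial size.

A list of constant-size formulas is *inductive* if each member follows from O(1) earlier members, axioms and answers already given. One scan forces any chosen member of an inductive list to be 1. Indeed, in the second outcome Prover forces the premises of C_i, asks the O(1) relevant subformulas and atoms, and wins.

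## 3. Implications and alternation

For a program E and a node g, make a fresh copy of E with the sink 1 replaced by g. Write (u;g) for the copy of u, so that (0;g) = 0 and (1;g) = g. By induction on u, Frege proves (u;g) ↔ u ∧ g from the axioms.

**Proof of Theorem 1(a).** One direction is Fact A. For the other, consider the three lists

(u;g) → u,  (u;g) → g,  u → (u;g),

with u running through E in order. The first two are inductive, and so is the third once g is answered 1. Prover therefore wins with one scan whenever the answers violate (u;g) = u ∧ g.

Take an eLNDT proof of size N over E. For a line A₁, …, A_t ⇒ Δ, put g_{t+1} = 1 and g_j = (A_j;g_{j+1}). Let b be a balanced tree of ∨-nodes over Δ, or 0 if Δ is empty. Represent the line by g₁ → b.

If g₁ is answered 0, binary search finds j with g_j = 0 and g_{j+1} = 1, and Prover forces A_j = 0. If g₁ is answered 1, she can force any g_j to be 1, since otherwise binary search finds a violation g_i = 1, g_{i+1} = 0. She can then force A_j = 1. This gives two abilities.

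- If a line is answered 1, she can find a *witness*: an antecedent formula answered 0, or a succedent formula answered 1.
- If a line is answered 0, she can force any of its formulas to take the falsifying value.

Prover scans the lines. If she can force the last line, its witness contradicts the initial answers. Otherwise some line is answered 0, and she can find a witness for each of its at most two premises.

If a witness occurs on the same side of this line, she wins. If not, all witnesses are auxiliary formulas of the rule. For a cut they contradict each other. For a logical rule she forces the falsifying value of the principal formula and asks the atoms of its definition, which is then falsified. Initial sequents are immediate.

Each play has O(1) scans and O(log N) other queries. ∎

An *alternating program* may also have definitions v ↔ u ∧ w. It has *k blocks* if its non-sink nodes split into k nonempty intervals V₁, …, V_k, none containing both an ∨-node and an ∧-node.

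Sequent proofs over such a program, and strategies in the game defined by its axioms, are routinely converted into Frege proofs from those axioms. So Theorem 1(c) follows from this sharper bound.

**Proposition 3.1.** Let E have blocks of sizes n₁, …, n_k. A Frege proof of G from Ax(E) of size N can be converted into an eLNDT proof of size (N · ∏(n_j + 1))^{O(1)}.

*Proof.* We iterate the pseudocomplements of [AGP], with a case distinction on counts as in [DD]. For each tuple c with 0 ≤ c_j ≤ n_j, we build ordinary nodes v⁺ and v⁻, block by block. For a sink b, put b⁺ = b and b⁻ = 1 − b.

Suppose V_j has no ∧-nodes. Define v⁺ by applying the definition of v to the nodes u⁺ for its children u. Let v⁻ express

"at least c_j of the nodes u⁺ with u ∈ V_j ∖ {v} are true."

Explicitly, list these u as u₁, …, u_m. Put θ(i,0) = 1. For r > 0, put θ(0,r) = 0 and

θ(i,r) = θ(i−1,r) ∨ (u_i⁺ ; θ(i−1,r−1)).

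Then v⁻ = θ(m,c_j). Each copy is taken of the program as it stands just after the nodes u⁺ of this block are added.

Let H_j say that exactly c_j of the nodes u⁺, u ∈ V_j, are true. Frege proves by induction that θ counts correctly. Hence it proves H_j → (v⁻ ↔ ¬v⁺).

If V_j has ∧-nodes, exchange the two signs. That is, define v⁻ from the nodes u⁻ with ∨ in place of ∧, and define v⁺ and H_j by counting the nodes u⁻.

Block j multiplies the program size by (n_j + 1)^{O(1)}. Under H₁ ∧ … ∧ H_k, the substitution v ↦ v⁺ satisfies Ax(E), so the given proof yields G.

The nodes counted by H_j depend only on c₁, …, c_{j−1}, and we share them among all tuples with that prefix. For each prefix, Frege proves that H_j holds for some value of c_j. We can therefore eliminate H_k, …, H₁ in turn. There are ∏(n_j + 1) tuples in all. Apply Fact A. ∎

## 4. Atomic strategies simulate Frege

We show that Barrington's construction [Bar] can be verified inside the atomic game. The hypotheses H below are needed in Section 5.

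**Proposition 4.1.** Suppose G has a Frege proof of size N from a set H of constant-size formulas. One can construct in polynomial time a deterministic atomic strategy, without similarity and with O(log N) rounds, in which every play either is won or ends with answers to variables that falsify a member of H.

*Proof.* **Step 1.** First allow additional queries that are formulas of depth O(log N) in the variables.

Let G be Γ ⇒ Δ. Consider all paths to a leaf 0 in a tree of Γ, and all paths to a leaf 1 in a tree of Δ. Give each path the balanced conjunction of its literals. Let τ be the balanced disjunction of these conjunctions and of the negations of the hypotheses used.

Frege proves τ. By Fact B it does so with lines of depth O(log N). Scanning these lines, Prover forces τ = 1 and then finds a disjunct answered 1.

If the disjunct is a negated hypothesis, she asks all its subformulas. Otherwise it belongs to a path whose two ends must receive different answers. She finds neighbouring nodes on the path with different answers, forces the literal on that edge, and wins.

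**Step 2.** We remove the additional queries.

An *instruction* is a triple (p; g₀, g₁) with g₀, g₁ ∈ S₅. It is *constant* if g₀ = g₁. A *word* is a sequence of instructions. For each formula φ and 5-cycle σ, define a word:

- W(p,σ) = (p; id, σ);
- W(b,σ) is the constant instruction σ^b, for b ∈ {0,1};
- W(¬φ,σ) is W(φ,σ⁻¹) followed by the constant instruction σ;
- W(φ∧ψ,σ) = W(φ,ρ) W(ψ,η) W(φ,ρ⁻¹) W(ψ,η⁻¹).

Here ρ and η are 5-cycles with ρηρ⁻¹η⁻¹ = σ, which exist by [Bar]. Disjunction is treated by De Morgan's law. Step 1 involves polynomially many formulas, and their words have polynomial length.

For every contiguous subword U of these words and every g ∈ S₅, introduce a node ⟨U,g⟩. For the empty word ε, this is the sink 1 if g = id and the sink 0 otherwise. For I = (p; g₀, g₁), define

⟨UI,g⟩ ↔ (⟨U,gg₀⁻¹⟩ p ⟨U,gg₁⁻¹⟩).

To *ask U* is to ask all 120 of its nodes. Let val(U) ⊆ S₅ be the set of those g answered 1. Unless Prover has won, val(ε) = {id}, and

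val(UI) = val(U)·g_b  (1)

whenever U and UI have been asked and p has been answered b.

*Claim.* If val(UV) ≠ val(U)·val(V), Prover wins in O(log N) rounds.

The equation holds with ε in place of V. Binary search therefore finds prefixes V′ and V′I of V such that it holds for V′ and fails for V′I. Prover asks the variable of I. Then (1) fails for V′I or for UV′I. This proves the claim.

To *ask φ*, Prover now asks W(φ,σ) for all 5-cycles σ. If φ is a variable, she also asks that variable. The reply *encodes b* if val(W(φ,σ)) = {σ^b} for all σ. By (1), the reply for a variable encodes the answer to that variable, and the reply for a constant encodes that constant.

Suppose the replies for the immediate subformulas of φ encode bits, but the reply for φ does not encode the bit required by its connective. Each W(φ,σ) is a concatenation of O(1) constant instructions and words of immediate subformulas. Asking these pieces and their partial concatenations exposes a failure of multiplicativity. Prover wins by the claim.

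She now follows the strategy of Step 1 using the encoded bits. A truth-table violation gives the situation just described. If some reply encodes no bit, she descends through subformulas whose replies encode no bit, and reaches that situation within O(log N) steps. All other endings concern only atoms and are unchanged.

The claim is used at most once in each play, so there are O(log N) rounds. ∎

## 5. Positive clauses simulate eLDT

We first replace arbitrary BPs by permutation programs. A permutation program can be run backwards, and this lets Prover follow its computation using positive clauses.

### Iteration

Let D be a set of polynomial size. Let f: D → D depend on the assignment, with each f(d) computed by a decision tree of polynomial size. For t ≤ |D|, define deterministic nodes R(t,d,e):

- R(0,d,e) is the sink 1 if d = e, and the sink 0 otherwise;
- R(t+1,d,e) is the decision tree for f(d), with each leaf d′ replaced by R(t,d′,e).

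By induction on t, Frege proves from Ax(R) that R(t,·,·) is the graph of a function f^t, and that f^{t+1} = f^t ∘ f = f ∘ f^t. We call R the *iteration program* of f.

### Reduction to permutation programs

A *track* consists of a finite set X, an element x₀ ∈ X, variables q₀, …, q_{t−1}, and permutations π_i⁰, π_i¹ of X for i < t. An *instance* of the track is a family of nodes P(i,x) with definitions

P(i,x) ↔ (P(i+1,π_i⁰x) q_i P(i+1,π_i¹x))  for i < t.

Its *start* is P(0,x₀). Its *exits* P(t,x) are arbitrary earlier nodes.

**Lemma 5.1.** An eLDT proof of G can be converted in polynomial time into a Frege proof of G from Ax(R), where every non-sink node of R is the start of an instance whose exits are sinks.

*Proof.* We use a form of the Euler-tour technique of [CM, LMT]. Let the program E of the proof have nodes 0, …, n−1, where we may assume n ≥ 3. For v ≥ 2, let nx(v) < v be the child selected by the assignment, and let τ_v be the transposition of v and nx(v). Put

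D = {2,…,n−1} × {0,…,n−1},  f(l,x) = (l′, τ_l(x)),

where l′ is the cyclic successor of l in {2,…,n−1}.

The map f is a permutation, and f(l,x) is computed by one test of the variable at node l. Let R be its iteration program. The node R(t,(l,x₀),e) is the start of the instance P(i,x) = R(t−i,(l+i,x),e), with l+i taken cyclically. So R has the required form.

The rest of the argument takes place in Frege, from Ax(R). Let χ(d) say that f^t(d) has second component 1 for some t < |D|. By the pigeonhole principle and injectivity, f^c(d) = d for some 1 ≤ c ≤ |D|. Hence χ(f(d)) = χ(d).

We show by downward induction on v that χ(l,v) does not depend on l. If τ_l fixes v, then χ(l,v) = χ(l′,v). If nx(l) = v, then l > v, and the induction hypothesis gives

χ(l,v) = χ(l′,l) = χ(l,l) = χ(l′,v).

This covers every l except possibly l = v. That suffices, because a cycle with one edge removed is connected. Write χ(v) for the common value.

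Since f(v,v) = (v′,nx(v)), we have χ(v) = χ(nx(v)) for v ≥ 2. Clearly χ(1) is true.

To see that χ(0) is false, let x_t be the second component of f^t(2,0). Consecutive values are equal, or one is the selected child of the other. By induction on t, the set {x₀,…,x_t} is closed under nx and omits 1. Indeed, a step to a child stays inside the set, and a step to a parent adds a non-sink whose selected child is already present.

So the formulas χ(v) satisfy Ax(E). Substitute them for the nodes in the given proof, read as a Frege proof from Ax(E). ∎

### Following a permutation program

**Lemma 5.2.** For any track, Prover can select y ∈ X with the following property. For every instance P, she wins if P(0,x₀) and P(t,y) receive different answers. A play uses O(1) other queries and O(1) scans of positive clauses with at most two nodes. The auxiliary nodes are decision nodes, and there are polynomially many of them.

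*Proof.* Define a backward program. Let B(0,x) be the sink 0 if x = x₀ and the sink 1 otherwise, and put

B(i+1,x) ↔ (B(i,(π_i⁰)⁻¹x) q_i B(i,(π_i¹)⁻¹x)).

Thus B(i,x) says that the computation is not at x at time i.

Prover scans all the nodes B(i,x), in order of decreasing i. The list contains the sink 0, so she wins or stops at some B(i,x) answered 0. If i < t, she asks q_i and gets an answer b. She forces B(i+1,π_i^b x) = 1 and wins by that node's definition. So we may assume that she has found y with B(t,y) answered 0.

*Case 1: P(0,x₀) = 1 and P(t,y) = 0.* List the clauses

B(i,x) ∨ P(i,x)

in order of increasing i. This list is inductive. The clauses for i = 0 follow from the sink axioms and the answer to P(0,x₀). If q_i = b, the definitions make the clause for (i+1,x) equivalent to the clause for (i,(π_i^b)⁻¹x). Hence each later clause follows from two earlier ones. Prover forces B(t,y) ∨ P(t,y) and wins.

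*Case 2: P(0,x₀) = 0 and P(t,y) = 1.* Let Q be the instance whose exit y is the sink 0 and whose other exits are the sink 1. The clauses P(i,x) ∨ Q(i,x), in order of decreasing i, form an inductive list. Prover therefore forces Q(0,x₀) = 1. She then applies Case 1 to Q. ∎

**Proposition 5.3.** An eLDT proof of G of size N can be converted in polynomial time into a strategy without similarity over a deterministic program. Each play has O(log N) atomic queries and O(1) scans of positive clauses with at most two nodes.

*Proof.* Apply Lemma 5.1. Regard the non-sink nodes z of R as new variables, and apply Proposition 4.1 with H = Ax(R). This gives a strategy over a program E′ that may test the new variables.

Replace each query to a new variable z by a query to the node z. Then go through the nodes v ↔ (u z w) of E′ in order. The node z is the start of an instance with sink exits. Replace v by the start of a new instance of the same track, with exit u wherever the old exit was 0, and exit w wherever it was 1.

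Every ending of the strategy is now a win, except possibly a violation of some former definition v ↔ (u z w). In that case Prover selects y by Lemma 5.2, and asks exit y of both instances.

Suppose the old exit is the sink b. By the lemma she wins unless z is answered b and v has the same answer as its own exit. That exit is u if b = 0 and w if b = 1. These conditions cannot both hold, since the former definition was violated. ∎

Implementing the scans by conjunctions, and using Fact A for the converse, proves **Theorem 1(b)**.

Alternatively, implement the scans sequentially and name each clause by an ∨-node. This gives an atomic strategy of polynomial size. Hence

eLDT ≤ Tree-eLNDT.  (2)

## 6. Upper bounds on atomic strategies

### Removing similarity

**Lemma 6.1.** An atomic strategy for G of size N with similarity can be converted into a nondeterministic atomic strategy without similarity. The conversion adds O(log N) rounds and increases the size polynomially.

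*Proof.* Let ↓v be the set of basic nodes b with b ≼ v. Define v* to be a balanced tree of ∨-nodes over {b° : b ∈ ↓v}. Here b° = b for a sink, and (u p w)° = (u* p w*).

This definition is well founded. If h(v) is the greatest number of decisions on a path from v, then b ≼ v implies h(b) ≤ h(v), and the children of a decision node have smaller h. The new program has polynomial size, and each sink is its own starred version.

Prover wins in O(log N) rounds from the starred version of any contradiction:

- **Similarity.** Suppose u ≼ v, u* = 1 and v* = 0. She finds b ∈ ↓u with b° = 1. Since ↓u ⊆ ↓v, she can force b° = 0.
- **Disjunction.** If v ↔ u ∨ w, then ↓v = ↓u ∪ ↓w. The same finding and forcing applies.
- **Decision.** Let v ↔ (u p w), and suppose by symmetry that p is answered 1. If v* = 0 and w* = 1, she forces v° = 0 and wins by its definition. If v* = 1 and w* = 0, she finds b = (b₀ p b₁) ∈ ↓v with b° = 1, and forces b₁* = 1. Since b₁ ≼ w, the similarity case applies.

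She plays the given strategy with v* in place of each node v, pretending that the initial answers were given to the starred nodes. If the final contradiction uses the initial answer to a formula A, she asks A*.

If A and A* receive different answers, she searches the tree A. She finds a node v such that v and v* receive different answers, while each child agrees with its starred version. If v is a sink she has won. Otherwise, once she asks the variable at v, either the definition of v or its starred version is violated. ∎

### Defects

Fix a winning atomic strategy T for G without similarity. Call an atom *fixed* if it is a variable or a non-sink node of one of the decision trees in G. Given an assignment α, define a set ch(v) for each atom v:

- for a sink, ch(v) is empty;
- for a fixed atom, it contains just the sink giving its value under α;
- for any other decision node, it contains just the child selected by α;
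- for an ∨-node, it contains both children.

The relation w ∈ ch(v) has polynomial-size formulas in α. Number the atoms 0, …, n−1, with the sinks first, so that all members of ch(v) precede v.

At each leaf, choose a contradiction. Let K consist of its at most four atoms and the two sinks. Extend T by asking all members of K again. In the rest of this section, the answers on a branch exclude the initial answers.

A list of answers has a *defect* if

1. some atom receives both answers; or
2. some sink receives the wrong answer; or
3. some non-sink v and all members of ch(v) are answered, and the answer to v is not the disjunction of the answers to ch(v).

**Lemma 6.2.** If α falsifies G, every branch has a defect. One can be chosen knowing only the values of the fixed atoms in K. Frege proves this.

*Proof.* Suppose the first two kinds of defect are absent. If a fixed atom in K has a wrong answer, there is a defect of the third kind.

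Otherwise the answers on K agree with the initial answers, which are correct under α. So the chosen contradiction is a falsified definition of a node v. This node is not fixed, since all atoms of its definition would then be answered correctly. If v is a decision node, its variable is answered correctly. Thus v has a defect of the third kind.

For each branch this is a case distinction on O(1) formulas. ∎

### Few rounds give Frege proofs

We cannot afford to evaluate the program by formulas. Instead we use the fact that solutions of the equations v = ⋁ch(v) are closed under pointwise disjunction.

**Proposition 6.3.** If T has size N and depth d, then G has a Frege proof of size N^{O(1)}·2^{O(d)}.

*Proof.* Let t be a vertex of T at depth k, and let a ∈ {0,1}^k. Read a as answers to the queries on the path to t. These need not be the answers that lead to t.

Let 2 ≤ i ≤ n, and let X ⊆ {0,…,i−1} have at most two elements. Call (t,a) *(i,X)-consistent* if

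- no atom receives both answers;
- each atom v < i that is asked is answered 1 exactly when v ∈ X;
- for each v ≥ i, if v and all members of ch(v) are asked, their answers satisfy v = ⋁ch(v).

For a leaf t, let Φ_{i,X}(t,a) be the formula in α expressing this. For a vertex t with children t₀ and t₁, put

Φ_{i,X}(t,a) = ⋁_{b∈{0,1}} [Φ_{i,X}(t₀,ab) ∧ Φ_{i,X}(t₁,ab)].

This says that Adversary can stay consistent even if Prover may choose either subtree after each answer. Both the number and the sizes of these formulas are N^{O(1)}·2^{O(d)}.

Frege proves the following for all t, a, a′. First, for u, w < i,

Φ_{i,{u}}(t,a) ∧ Φ_{i,{w}}(t,a′) → Φ_{i,{u,w}}(t, a∨a′).  (3)

Second, for u < i < n,

u ∉ ch(i) ∧ Φ_{i+1,{u}}(t,a) → Φ_{i,{u}}(t,a),  (4)

u ∈ ch(i) ∧ Φ_{i+1,{u,i}}(t,a) → Φ_{i,{u}}(t,a).  (5)

The proofs go by induction from the leaves. At a leaf, (3) holds because the set of atoms asked depends only on t, and the consistency conditions are preserved by pointwise disjunction. In (4) and (5), the only new condition is the equation for atom i, which the prescribed answers satisfy. At an inner vertex, (3) is witnessed by the disjunction of the two given witness bits, and (4) and (5) by the same bit.

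Write Φ_{i,X} for the formula at the root. We derive Φ_{i,{u}} for all u < i by downward induction on i. For i = n, it is witnessed by answering 1 exactly to the atom u. For the step, use (4) if u ∉ ch(i). If u ∈ ch(i), combine Φ_{i+1,{u}} and Φ_{i+1,{i}} by (3), and use (5). In particular, Frege proves Φ_{2,{1}}.

Now assume ¬G, and let a_t be the answers that actually lead to t. Being (2,{1})-consistent means having no defect. So Lemma 6.2 gives ¬Φ_{2,{1}}(t,a_t) at every leaf.

This propagates to the root, because the disjunct for b at t contains the conjunct Φ_{2,{1}}(t_b,a_{t_b}). We have a contradiction, and so a proof of G. ∎

Propositions 4.1 (with H empty) and 6.3, together with Lemma 6.1, prove **Theorem 2(a)**.

### Small size gives eLDT proofs

**Proposition 6.4.** The strategy T can be converted in polynomial time into an eLDT proof of G.

*Proof.* The idea is the classical passage from a Horn refutation to unit propagation. For a tree, a deterministic program can carry it out.

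Order the leaves lexicographically, with answer 1 before answer 0. Let Z(ℓ) be the set of atoms answered 0 on the branch to ℓ. If 1 ∉ Z(ℓ), any defect supplies an atom y, answered 1 on that branch, such that

y ∈ Z(ℓ), or y ∈ ch(v) for some v ∈ Z(ℓ), or (y ≠ 1 and ch(y) ⊆ Z(ℓ)).  (6)

Using the defect chosen in Lemma 6.2, define a leaf f(ℓ) as follows. Return to the first vertex on the branch where y was answered 1. Answer 0 there, and answer 1 from then on. If no such defect is available, or if 1 ∈ Z(ℓ), put f(ℓ) = ℓ. Outside these exceptional cases,

f(ℓ) > ℓ and y ∈ Z(f(ℓ)) ⊆ Z(ℓ) ∪ {y}.

The leaf f(ℓ) depends on the values of at most four fixed atoms. It is therefore computed by a decision tree of polynomial size. Let R be the iteration program of f. We reason in Frege from Ax(R) and ¬G.

Let ℓ₀ be the first leaf, let ℓ_j = f^j(ℓ₀), and let Z_j = Z(ℓ₀) ∪ … ∪ Z(ℓ_j). We prove by induction that

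1 ∉ Z_j, and ch(v) ⊆ Z_j for every v ∈ Z_j.

The set Z₀ is empty. If the statement holds for j, then Lemma 6.2 supplies y as in (6), and Z_{j+1} = Z_j ∪ {y}. In the first two cases of (6), y already belongs to Z_j. In the third case, adding y preserves the statement.

So the exceptional cases never occur, and ℓ_{j+1} > ℓ_j at every step. After as many steps as there are leaves, this is a contradiction. We have a Frege proof of G from Ax(R), with R deterministic. Apply Fact A. ∎

Together with (2) and Lemmas 2.1 and 6.1, this proves **Theorem 2(b)**. **Corollary 3** follows, using the quasipolynomial simulation of eLNDT by Frege from [BDK].

## 7. Conclusions containing programs

Let A be a non-sink node computing a nonconstant function F. Let A′ be the corresponding node in a copy of the program that shares only the sinks. Let A″ be the corresponding node in a copy where the sink 1 is replaced by (1 r 1), for a fresh variable r.

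By induction on nodes, A ⇒ A′ and A ⇒ A″ have polynomial-size eLNDT proofs. These are eLDT proofs if the program is deterministic. Languages in L and NL have polynomial-size BPs and NBPs respectively. So **Theorem 4** follows from the next proposition, in which the proof or strategy may introduce arbitrary further nodes.

**Proposition 7.1.**

- **(a)** A Tree-eLNDT proof of A ⇒ A′ with s lines gives a deterministic BP for F with O(s) nodes.
- **(b)** A d-round atomic strategy for A ⇒ A″, even with similarity, gives a formula for F of depth at most 2d.

*Proof of (a).* Take the strategy from Lemma 2.1 and extend its leaves as in Section 6. This time only variables are fixed, and the initial answers count as part of every branch. Under any assignment α, each branch then has a defect that can be chosen by testing at most one variable.

Run the process of Proposition 6.4 from the first leaf, with two stopping rules. Accept if 1 ∈ Z(ℓ). Otherwise choose y as in (6), and reject if y = A. In every other case, move to f(ℓ). Leaves increase, so this is a deterministic BP with O(s) nodes. Let Z be the union of the sets Z(ℓ) visited so far. Initially Z = {A′}.

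Suppose F(α) = 0. By (6) and induction, every member of Z is false under α. So the process does not accept.

Conversely, (6) preserves the following invariant: ch(v) ⊆ Z for every v ∈ Z outside the copy. The only new case is y ∈ ch(v) with v in the copy, and then y is in the copy or is a sink.

If the process rejects, the invariant holds for Z ∪ {A}, which omits the sink 1. A path from A consistent with α never enters the copy, so it stays in this set. Hence F(α) = 0.

*Proof of (b).* We use the Karchmer–Wigderson theorem [KW], in the manner of [Kr2]. Alice has α with F(α) = 1, and Bob has β with F(β) = 0. The formula depth of F equals the communication needed to find a variable on which they differ. Both players set all other variables to 0.

For a node v, let a(v) = 1 if some path from v to the sink 1 is consistent with α, contains a test, and has a last test that is not of r. Let b(v) be the value of v under β.

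The players simulate the strategy. At a variable query they exchange values, and stop if these differ. At a node query v they exchange a(v) and b(v), and answer a(v) ∨ b(v). It remains to check that these answers never lose.

- **Initial answers.** Since F(β) = 0, every accepting path from A contains a test. So a(A) = 1. Also a(A″) = b(A″) = 0.
- **Sinks and ∨-nodes.** These are immediate.
- **Decisions.** Suppose α and β agree on the variable of v, and select the child w. Then b(v) = b(w). Also a(v) = a(w), unless w has a test-free path to 1. In that case b(v) = b(w) = 1. So v and w receive the same answer.
- **Similarity.** If u ≼ v, every path from u to 1 is matched by a path from v to 1 with the same tests and outcomes. So a(u) ≤ a(v) and b(u) ≤ b(v).

Since the strategy is winning, the players must stop at a variable on which they differ. They exchange at most 2d bits. ∎

## 8. The remaining case

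Theorem 2 determines the atomic games in three of the four combinations of program type and cost measure. The fourth is the deterministic game measured by size, that is, Tree-eLDT. We have shown Frege ≤ Tree-eLDT ≤ eLDT, but have not determined whether either simulation can be reversed.
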